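\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\Cin}{\operatorname{Cin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cf}[1]{\mathbf{1}\{#1\}}
\newcommand{\ft}{\widehat}

\begin{document}
\begin{center}
\large\textbf{Sharp total variation bounds for higher order small jump approximation of infinitely divisible distributions}
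\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The small jumps of an infinitely divisible variable can be replaced by a simpler infinitely divisible variable with the same cumulants of orders below $q$. Chi bounded the total variation error of this approximation and asked whether a Berry--Esseen bound with a universal constant holds. We show that it fails in general, and that it holds whenever the L\'evy density is nonincreasing along rays. The constant is then $(Cq)^{q/2}$, which is free of the dimension and has optimal growth in $q$. We also bound the error for arbitrary L\'evy measures and identify its leading term. For stable jumps of index $a$ cut off at $r$, the order is $r^{q-a}$ rather than $r^{(q-2)a/2}$. On the line, the error tends to zero exactly when the target law is absolutely continuous. We show that an iterated logarithm condition suffices for this, and find its best constant.
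\end{abstract}

\section{Introduction}
An infinitely divisible (i.d.) variable $X$ is usually simulated by writing $X=X_r+\Delta_r$, where $X_r$ is the compensated sum of the jumps smaller than $r$. The compound Poisson part $\Delta_r$ is sampled exactly, and $X_r$ is replaced by a normal variable \cite{AR,CR}. Chi \cite{Chi} replaced $X_r$ by a Poisson-Gamma-Normal (PGN) variable $T_r$, which shares with $X_r$ all cumulants of orders below some $q\ge5$. His main theorem has the form
\begin{equation}\label{e:chi}
\dtv(X,\Delta_r+T_r)\le C(r)\beta_r,\qquad
\beta_r=\frac{|\kappa|_{q,X_r}+|\kappa|_{q,T_r}}{v(r)^{q/2}},
\end{equation}
where $v(r)=\Var X_r$ and $|\kappa|_q$ is the $q$th absolute moment of the L\'evy measure. The factor $C(r)$ may be infinite. It is shown to be bounded if $\rho(r)=v(r)/r^2$ exceeds a large multiple of $\ln(1/r)$ and the normal part of $T_r$ carries a fixed share of the variance. The introduction of \cite{Chi} and the remarks after its two theorems ask whether $C(r)$ can be replaced by a universal constant, allowed to depend on $q$ and the dimension.

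We answer this question in both directions. There is a law for which $\beta_r\to0$ while the distance equals $1$ for every $r$ (Theorem \ref{t:conv}). On the other hand, if the L\'evy density is nonincreasing along rays, as it is for every selfdecomposable law, then \eqref{e:chi} holds with $C(r)=(Cq)^{q/2}$ and $C$ absolute, in every dimension (Theorem \ref{t:free} and Corollary \ref{c:pgn}). No smaller growth in $q$ is possible in Theorem \ref{t:free}.

We also show that $\beta_r$ is in general far larger than the actual error, because it ignores the smoothing done by $\Delta_r$. Theorems \ref{t:main} and \ref{t:mv} bound the error for every L\'evy measure and every cumulant matching i.d.\ approximation. Under the assumptions that keep $C(r)$ bounded in \cite{Chi}, the normalization by $v(r)^{q/2}$ disappears and the leading term can be identified (Theorem \ref{t:rate}). In the main example of \cite{Chi}, the bound $O(r^{2a})$ becomes an asymptotic equality of order $r^{6-a}$. For mere convergence, the logarithm can be replaced by an iterated logarithm, with the exact threshold
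\begin{equation}\label{e:mstar}
m_*=\frac1{4\Cin(2\pi)}=0.1025\ldots,\qquad \Cin(z)=\int_0^z\frac{1-\cos x}{x}\,\dd x .
\end{equation}

The closest other work concerns normal approximation. Carpentier, Duval and Mariucci \cite{CDM} bound its total variation error by normalized cumulants, under integrability conditions on derivatives of the characteristic function. Smoothing by the larger jumps is exploited for stable laws in \cite{BJP}, and for jump equations whose L\'evy measure has a suitable absolutely continuous part by Bally and Qin \cite{BQ}. Autran \cite{Autran} expands Wasserstein distances between i.d.\ laws that have a Gaussian factor. For sums of independent vectors, Ling \cite{Ling} recently proved a dimension-free Berry--Esseen bound. It is of third order and for convex sets, and needs no smoothness. Ours is of every order and for all Borel sets, and necessarily needs some. Johnston \cite{Johnston} uses uniform components of the summands to get higher order bounds in Kolmogorov distance on the line. Conditions on $\rho$ for absolute continuity are due to Orey \cite{Orey}, who needs a power of $1/r$, to Kallenberg \cite{Kall}, who needs $\rho(r)/\ln(1/r)\to\infty$, and to Alishahi and Salavati \cite{AS}, who need symmetry and $\int_0^1\dd u/(u\rho(u))<\infty$.

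Several of our tools are borrowed. We interpolate characteristic exponents as in \cite{HPS}. Deducing absolute continuity from the variance available at each scale is an idea used for self-similar measures by Kittle and Kogler \cite{KK}. Our singularity proof follows the classical argument for Riesz products. Lemma \ref{l:matrix} is a noncommutative Rosenthal inequality \cite{JX}, and its proof is modeled on the trace moment method of \cite{MJCFT}.

Section \ref{s:pre} fixes notation. Sections \ref{s:uni} and \ref{s:mv} state the univariate and multivariate results. These are proved in Section \ref{s:proofs}, apart from three lemmas left to Section \ref{s:aux}. Numbered items of \cite{Chi} refer to its 2013 arXiv version.

\section{Preliminaries}\label{s:pre}
\subsection{Notation}
We write $|x|$ for the Euclidean norm, $x'$ for the transpose, and $\partial_x=\ip x\nabla$. Symmetric matrices are ordered in the positive semidefinite sense. The total variation norm of a signed measure $\zeta$ is $\|\zeta\|$, and the same symbol denotes the $L^1$ norm of a function. Thus $\dtv$ is half the norm of the difference of two laws. We put $\ft\zeta(t)=\int e^{\ii\ip tx}\zeta(\dd x)$, and $g_u(x)=u^{-d}g(x/u)$ for the kernels $g=\psi,\chi$ used below. The letter $C$ denotes finite constants, which in the statements of results are absolute unless they carry a subscript.

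\subsection{Basic assumptions and facts}
Throughout, $q\ge3$ is an integer. An i.d.\ vector $W$ is assumed to have mean zero and a finite $q$th moment. Its characteristic function is $e^{-\Psi_W}$, where
\[
\Psi_W(t)=\tfrac12t'G_Wt+\int(1+\ii\ip tx-e^{\ii\ip tx})\,\ld_W(\dd x).
\]
Its cumulants are written $\kappa_{j,W}$ or $\kappa_{\alpha,W}$, and $|\kappa|_{j,W}=\int|x|^j\ld_W(\dd x)$. Decreasing $G_W$ and $\ld_W$ produces a convolution factor of the law of $W$.

We call $W_0,W_1$ \emph{$q$-matched} if their cumulants of all orders below $q$ agree. Taylor's formula then gives
\begin{equation}\label{e:taylor}
\Psi_0(t)-\Psi_1(t)=\frac1{q!}\int(\ii\ip tx)^q\,\E e^{\ii B\ip tx}\,(\ld_1-\ld_0)(\dd x),
\end{equation}
where $B$ has density $q(1-b)^{q-1}$ on $(0,1)$.

We use four classical results.
\begin{itemize}[itemsep=0pt,topsep=.5ex]
\item \emph{Bernstein's inequality.} If $g\in L^1(\R^d)$ and $\ft g$ vanishes for $|t|>a$, then $\|\partial_xg\|\le a|x|\,\|g\|$.
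\item \emph{Bohr's inequality} \cite{Hor}. If $g,g'\in L^1(\R)$ and $\ft g$ vanishes on $(-a,a)$, then $\|g\|\le\frac\pi{2a}\|g'\|$. (This follows from the supremum norm version by convolving with bounded functions.)
\item \emph{Gauss--Radau quadrature} \cite{Gautschi}. If $K$ is a finite measure on $(0,r)$ with infinite support, there are $x_1,\dots,x_n\in(0,r)$ and $w_0,\dots,w_n>0$ such that $\int P\,\dd K=w_0P(0)+\sum_{i=1}^n w_iP(x_i)$ for all polynomials $P$ of degree at most $2n$.
\item \emph{Mecke's formula} \cite{LP}. For a Poisson process $\mathcal N$ with intensity $\Pi$, $\E\sum_{y\in\mathcal N}F(y,\mathcal N)=\int\E F(y,\mathcal N+\delta_y)\,\Pi(\dd y)$.
\end{itemize}

\section{Univariate approximation}\label{s:uni}
\subsection{Cumulant matching}
Let $X$ have no Gaussian component and a L\'evy measure $\ld$ of infinite mass. Let $X_r$ have L\'evy measure $\ld_r=\cf{|x|<r}\ld$, and put
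\[
v(r)=\int x^2\ld_r(\dd x),\qquad \rho(r)=v(r)/r^2 .
\]
Let $T_r$ be any i.d.\ variable, independent of $\Delta_r$, that is $q$-matched with $X_r$. Denote its Gaussian variance by $\sigma(r)^2$ and its L\'evy measure by $\gamma_r$, and put
\[
\theta_r=\frac{\sigma(r)^2}{v(r)},\qquad \eps_r=\frac{|\kappa|_{q,X_r}+|\kappa|_{q,T_r}}{q!}.
\]

In the PGN approximation for $\ld$ on $(0,\infty)$, one takes $\gamma_r(\dd x)=mx^pe^{-x/s}\dd x$ with $p\ge-1$, and fixes $m$ and $s$ by the cumulants of orders 3 and 4. For symmetric $\ld$ one symmetrizes $\gamma_r$ and uses the orders 4 and 6. The $j$th moment of $mx^pe^{-x/s}\dd x$ is $m\Gamma(p+j+1)s^{p+j+1}$. Hence, with $\kappa_j=\kappa_{j,X_r}$, the two cases give
\begin{equation}\label{e:share}
1-\theta_r=\frac{p+4}{p+3}\,\frac{\kappa_3^2}{\kappa_2\kappa_4}
\qquad\text{and}\qquad
1-\theta_r=\frac{(p+5)(p+6)}{(p+3)(p+4)}\,\frac{\kappa_4^2}{\kappa_2\kappa_6},
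\end{equation}
and $p$ is required to make $\theta_r>0$. In both cases $s\le r/(p+3)$, so
\begin{equation}\label{e:ratio}
\int|x|^{j+1}\gamma_r(\dd x)\le\frac{jr}2\int|x|^j\gamma_r(\dd x),\qquad j\ge2 .
\end{equation}

The PGN approximation reaches $q=10$ in \cite{Chi}. Every order can be reached with finitely many atoms, a device used for weak approximation in \cite{KOT}. A two-sided $\ld$ is treated one half-line at a time.

\begin{prop}\label{p:radau}
Let $\ld$ be concentrated on $(0,\infty)$ and let $n\ge1$. There is a $T_r$ that is $(2n+3)$-matched with $X_r$, such that $\sigma(r)>0$ and $\gamma_r$ consists of $n$ atoms in $(0,r)$. If $\ld$ has a nonincreasing density, then $\theta_r\ge c_n$, where $c_n>0$ depends only on $n$.
\end{prop}
\begin{proof}
Apply Gauss--Radau quadrature to $K=x^2\ld_r$, and take $\sigma(r)^2=w_0$ and $\gamma_r=\sum w_ix_i^{-2}\delta_{x_i}$. With $P(x)=\prod(1-x/x_i)$ we have $w_0=\int P^2\dd K$. If the density is nonincreasing, $K$ is a mixture of dilations of $3x^2\cf{0<x<1}\dd x$. So we can take for $c_n$ the minimum of $3\int_0^1P^2x^2\dd x$ over $\deg P\le n$, $P(0)=1$.
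\end{proof}

\subsection{Error bounds}
We measure the smoothness of an i.d.\ variable $W$ at scale $u>0$ by
\begin{equation}\label{e:H}
H_W(u)=\frac1{u^2}\Big(G_W+\int_{|x|<u}x^2\ld_W(\dd x)\Big)+\sup_\ell\big(\|\ell\|-u\|\ell'\|\big).
\end{equation}
The supremum is over integrable functions $\ell\ge0$ of bounded variation with $\ell(x)\dd x\le\cf{|x|\ge u}\ld_W(\dd x)$. It is nonnegative, since $\ell=0$ is allowed. Let $H_r=\min(H_X,H_{\Delta_r+T_r})$. Since $\sigma(r)^2+(v(u)-v(r))_+\ge\theta_rv(u)$, we always have
\begin{equation}\label{e:Hlow}
H_r(u)\ge\theta_r\rho(u).
\end{equation}

\begin{theorem}\label{t:main}
For every $\ld$, $r$, $q$ and $T_r$,
\[
\dtv(X,\Delta_r+T_r)\le C\int_0^\infty\min\{1,\ \eps_r(5/u)^q\}\,e^{-H_r(u)}\,\frac{\dd u}u .
\]
\end{theorem}

This gives a Berry--Esseen bound with an additive remainder.

\begin{cor}\label{c:BE}
Let $b=\min\{r,(2|\kappa|_{q,X_r}/v(r))^{1/(q-2)}\}$. Then
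\[
\dtv(X,\Delta_r+T_r)\le C_q\theta_r^{-q/2}\beta_r+C\int_0^be^{-\theta_r\rho(u)}\,\frac{\dd u}u .
\]
\end{cor}
\begin{proof}
By Markov's inequality $v(b)\ge v(r)/2$, so $H_r(u)\ge\theta_rv(r)/(2u^2)$ for $u\ge b$. Split the integral in Theorem \ref{t:main} at $b$, and use $\int_0^\infty u^{-q-1}e^{-a/u^2}\dd u=\frac12\Gamma(q/2)a^{-q/2}$.
\end{proof}

The next result gives the actual size of the error. By \eqref{e:ratio}, its assumptions on $\eps_r$ hold for the PGN approximation. They also hold for that of Proposition \ref{p:radau}.

\begin{theorem}\label{t:rate}
As $r\to0$, suppose that $\eps_r\to0$, $|\kappa|_{q+1,T_r}=o(\eps_r)$ and $\theta=\liminf\theta_r>0$. Suppose also that either
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=.5ex]
\item $\liminf_{u\to0}\rho(u)/\ln(1/u)>q/\theta$, or
\item $\ld(\dd x)\ge c\,\dd x/x$ on some interval $(0,x_0)$, with $c>q$.
\end{enumerate}
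Then $X$ has a density $f$ with $f^{(q)}\in L^1$, and
\[
\dtv(X,\Delta_r+T_r)=\frac{|\kappa_{q,T_r}-\kappa_{q,X_r}|}{2\,q!}\,\|f^{(q)}\|+o(\eps_r).
\]
\end{theorem}

Finally, we determine when the error tends to zero. Recall $m_*$ from \eqref{e:mstar}.

\begin{theorem}\label{t:conv}
1) Suppose $\liminf_{r\to0}\theta_r>0$. Then $\dtv(X,\Delta_r+T_r)\to0$ as $r\to0$ if and only if $X$ is absolutely continuous.

2) If $\liminf_{u\to0}\rho(u)/\ln\ln(1/u)>m_*$, then $X$ has a square integrable density.

3) There is a L\'evy measure on $(0,1)$ for which this lower limit equals $m_*$ and $X$ is singular. For this measure, $\dtv(X,\Delta_r+T_r)=1$ whenever $\sigma(r)>0$, although $\beta_r\to0$ for every PGN approximation.
\end{theorem}

\noindent{\it Remark.}
\begin{enumerate}[itemsep=0pt,topsep=.5ex]
\item Theorem \ref{t:main} contains Theorem 1 of \cite{Chi}, up to a factor depending on $q$. In the notation there, $H_r(1/t)\ge2L(t,r)$, and $H_r(u)\ge C_2v(r)/u^2$ for $u\ge r$. Our bound is therefore at most $C_q\eps_r[v(r)^{-q/2}+\int_{1/r}^\infty t^{q-1}e^{-2L(t,r)}\dd t]$. By Cauchy--Schwarz this is at most $C_q\beta_rQ_{q+1}(r)$. Condition (a) is the hypothesis of Proposition 5 of \cite{Chi}, with an explicit constant.
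\item Suppose $\rho$ is nonincreasing near $0$, $\theta_r\ge\theta>0$, and $\theta\rho(u)\ge3\ln\ln(1/u)$ for small $u$. Then the remainder in Corollary \ref{c:BE} is $o(e^{-\theta\rho(b)/2})$. Since $\rho(b)\ge\frac12(2\beta_r)^{-2/(q-2)}$, this is $o(\beta_r)$, and \eqref{e:chi} holds with $C(r)$ bounded.
\item Take $T_r$ normal and $q=3$, so that $H_r\ge\rho$. By dominated convergence, Theorem \ref{t:main} shows that $X$ is absolutely continuous if $\int_0^1e^{-\rho(u)}\dd u/u<\infty$. This contains the criterion of \cite{AS}. As $10m_*>1$, Theorem \ref{t:conv} shows that $H_r$ cannot be replaced by $10H_r$ in Theorem \ref{t:main}. We do not claim a matching lower bound for each individual $\ld$.
\end{enumerate}

\begin{example}\label{x:stable}
Let $\ld(\dd x)=c\cf{0<x<1}x^{-1-a}\dd x$ with $0\le a<2$, and use the PGN approximation with $p=a^2-8a+11$. For $r<1$ we have $\kappa_{j,X_r}=cr^{j-a}/(j-a)$ and $s=r/[(4-a)(5-a)]$. Direct calculation gives $q=6$ and
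\[
\theta_r=\frac2{(3-a)(a^2-8a+14)},\qquad
\kappa_{6,T_r}-\kappa_{6,X_r}=\frac{2c\,r^{6-a}}{(4-a)(5-a)^2(6-a)} .
\]
If $a>0$, or if $a=0$ and $c>6$, Theorem \ref{t:rate} yields
\[
\dtv(X,\Delta_r+T_r)\sim\frac{c\,\|f^{(6)}\|}{720(4-a)(5-a)^2(6-a)}\,r^{6-a}.
\]
Example 1 of \cite{Chi} gives $O(r^{2a})$ for $a>0$.

If $a=0$ and $c<6$, the error has exact order $r^c$. The upper bound follows from Theorem \ref{t:main} and \eqref{e:Hb} below. For the lower bound, compare the characteristic functions at $t=A/r$. That of $X$ has modulus $e^{-c\Cin(t)}\asymp t^{-c}$. The modulus for $\Delta_r+T_r$ is at most $\exp(c\Cin(A)-cA^2/84)$ times this, and the factor is below $1/2$ for a large fixed $A$. So the threshold $q$ in condition (b) cannot be lowered.
\end{example}

\begin{example}
Let $\ld(\dd x)=c\cf{0<x<1}x^{-1}\ln(1/x)\dd x$, which is Example 3 of \cite{Chi}. The bound there is finite only for large $c$, and then decays like a power of $\ln(1/r)$. Condition (b) holds for every $c>0$. With $p=28$ and $q=5$ we have $\theta_r\ge1/31$, by the proof of Corollary \ref{c:pgn}. Hence the error is $O(r^5\ln(1/r))$.
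\end{example}

\section{Multivariate approximation}\label{s:mv}
\subsection{Radial cumulant matching}
Write the L\'evy measure of $X\in\R^d$ in polar form as $\ld(\dd u\,|\,\omega)\nu(\dd\omega)$, where $|\omega|=1$. The PGN approximation of \cite{Chi} cuts each ray at a level $r(\omega)$ and applies the univariate construction on that ray. It produces a Gaussian variance $\sigma(\omega)^2$ and a Gamma type measure $\gamma_r(\dd u\,|\,\omega)$, and \eqref{e:share} holds on each ray. The vector $T_r$ has Gaussian covariance $\int\sigma(\omega)^2\omega\omega'\nu(\dd\omega)$ and L\'evy measure $\gamma_r=\gamma_r(\dd u\,|\,\omega)\nu(\dd\omega)$. We keep the notation $X_r,\Delta_r,\ld_r$, and assume that the covariance $\Sigma_r$ of $X_r$ is nonsingular.

Our dimension-free bound rests on the following notion. An i.d.\ vector $W$ has \emph{spread at least $S$} if there is a measure $\Pi$ on $\R^d\times(\R^d\setminus\{0\})$ such that
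\begin{equation}\label{e:spread}
\ld_W(\cdot)\ge\int\pr\{x+Uy\in\cdot\}\,\Pi(\dd x,\dd y),\qquad
G_W+\int yy'\,\Pi(\dd x,\dd y)\ge S,
\end{equation}
where $U$ is uniform on $(0,1)$. In words, $\ld_W$ dominates a mixture of uniform laws on segments. No density on $\R^d$ is required.

A unimodal density $\ell$ on a ray is such a mixture. The set $\{\ell>z\}$ is an interval of some length $y(z)$, and we give it the weight $y(z)\dd z$. The contribution to the spread along the ray is $\int y(z)^3\dd z$. This equals $3\int u^2\ell(u)\dd u$ if $\ell$ is nonincreasing. By H\"older's inequality it is at least $\|\ell\|^3/(\sup\ell)^2$ if $\ell$ is bounded.

\subsection{Error bounds}
For $d\ge2$, let $H_W(u)$ be the smallest eigenvalue of $u^{-2}(G_W+\int_{|x|<u}xx'\ld_W(\dd x))$. For $d=1$, keep \eqref{e:H}.

\begin{theorem}\label{t:mv}
1) Let $W_0,W_1\in\R^d$ be $q$-matched, let $\eps\ge\frac1{q!}\int|x|^q|\ld_1-\ld_0|(\dd x)$, and put $H=\min(H_{W_0},H_{W_1})$. Then
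\[
\dtv(W_0,W_1)\le C_d\int_0^\infty\min\{1,\ \eps(5/u)^q\}\,e^{-H(u)}\,\frac{\dd u}u .
\]

2) Let $W_n$, $n\ge1$, be $q$-matched with $W_0$. Suppose that
\[
\frac1{q!}\int|x|^q|\ld_n-\ld_0|(\dd x)\le\eps_n\to0,\qquad\int|x|^{q+1}|\ld_n-\ld_0|(\dd x)=o(\eps_n),
\]
and that $H_{W_n}\ge H_*\ge0$ for all $n\ge0$, where $\int_0^1u^{-q-1}e^{-H_*(u)}\dd u<\infty$. Then each $W_n$ has a density $f_n$ whose derivatives of order $q$ are integrable, and
\[
\Big\|f_n-f_0-(-1)^q\sum_{|\alpha|=q}\frac{\kappa_{\alpha,W_n}-\kappa_{\alpha,W_0}}{\alpha!}\,\partial^\alpha f_0\Big\|=o(\eps_n).
\]
\end{theorem}

\begin{theorem}\label{t:free}
Let $W_0,W_1\in\R^d$ be $q$-matched, and let both have spread at least $S$, where $S$ is positive definite. Then
\[
\dtv(W_0,W_1)\le(Cq)^{q/2}\int|S^{-1/2}x|^q(\ld_0+\ld_1)(\dd x),
\]
where $C$ is an absolute constant.
\end{theorem}

The following is the bound asked for in \cite{Chi}. It puts no restriction on the cutoff, the exponent $p$, or the size of the Gaussian part.

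\begin{cor}\label{c:pgn}
Let $d\ge1$, and suppose each $\ld(\dd u\,|\,\omega)$ has a nonincreasing density. Then every PGN approximation that is $q$-matched with $X_r$ satisfies
\[
\dtv(X,\Delta_r+T_r)\le\dtv(X_r,T_r)\le(Cq)^{q/2}\int|\Sigma_r^{-1/2}x|^q(\ld_r+\gamma_r)(\dd x).
\]
\end{cor}
\begin{proof}
The vector $X_r$ has spread at least $\Sigma_r$. By Theorem \ref{t:free}, it suffices to show that $T_r$ has spread at least $\Sigma_r/870$. We check this on each ray.

The radial moments of $\ld_r$ are $\kappa_j=\int y(z)^{j+1}\dd z/(j+1)$. By Cauchy--Schwarz, $\kappa_3^2\le\frac{15}{16}\kappa_2\kappa_4$ and $\kappa_4^2\le\frac{21}{25}\kappa_2\kappa_6$. If $p\ge28$, then \eqref{e:share} gives $\sigma(\omega)^2\ge\kappa_2/31$, which is enough. If $p\le0$, the density $\ell(u)=mu^pe^{-u/s}$ is nonincreasing, so the spread is at least $\kappa_2$.

If $0<p<28$, then $\ell$ is unimodal. Also $\sup\ell\le\|\ell\|/s$, because the Gamma law of shape $p+1$ has an exponential factor. Its contribution to the spread is therefore at least
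\[
s^2\|\ell\|=\frac{\int u^2\ell(u)\dd u}{(p+1)(p+2)}\ge\frac{\kappa_2-\sigma(\omega)^2}{870}.
\]
Adding $\sigma(\omega)^2$ finishes the proof.
\end{proof}

\begin{prop}\label{p:opt}
There is an absolute constant $c>0$ with the following property. For each $q\ge3$ there are $q$-matched variables on the line, with nonincreasing L\'evy densities on $(0,1)$ and common variance $S$, such that $\dtv(W_0,W_1)\ge(cq)^{q/2}S^{-q/2}\int x^q(\ld_0+\ld_1)(\dd x)$.
\end{prop}
\begin{proof}
Let $\Pi_0(\dd y)=q\cf{0<y<1}\dd y$. Apply Gauss--Radau quadrature with $n=q$ to $y^2\Pi_0$, and put $\Pi_1=\sum w_ix_i^{-2}\delta_{x_i}$. Let $\ld_i=\int\pr\{Uy\in\cdot\}\Pi_i(\dd y)$, $G_0=0$ and $G_1=w_0/3$. The two variables are $q$-matched, and $S=q/9$. The first has an atom of mass at least $e^{-q}$ and the second has none. So $\dtv\ge e^{-q}$, while $S^{-q/2}\int x^q(\ld_0+\ld_1)(\dd x)\le2(q/9)^{1-q/2}$.
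\end{proof}

\noindent{\it Remark.}
\begin{enumerate}[itemsep=0pt,topsep=.5ex]
\item Corollary \ref{c:pgn} covers all selfdecomposable laws without Gaussian part, including the tempered stable and Gamma laws. By Theorem \ref{t:conv}, some assumption of this kind is needed. We have not tried to make $C$ small.
\item For general L\'evy measures, the constant in Theorem \ref{t:mv} depends on $d$. The threshold $m_*$ is established only for $d=1$.
\end{enumerate}

\begin{example}
In Example 4 of \cite{Chi}, $\ld(\dd u\,|\,\omega)=\cf{u<r_0}u^{-1-a(\omega)}\dd u$ is symmetric, with $0<a_0\le a(\omega)\le a_1<2$. There $q=10$ and $r(\omega)\asymp\tau^{2/(2-a(\omega))}$ for a parameter $\tau\to0$. The Gaussian share on each ray is bounded below. Arguing on each ray as for \eqref{e:Hlow}, we get $H(u)\ge c\,u^{-a_0}$ for small $u$, uniformly in $\tau$. Theorem \ref{t:mv} then bounds the error by $O(\tau^{(20-2a_0)/(2-a_0)})$, in place of $O(\tau^{8a_0/(2-a_0)})$.
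\end{example}

\section{Proofs of main results}\label{s:proofs}
\subsection{Univariate case}
Theorem \ref{t:main} is part 1) of Theorem \ref{t:mv}, proved in Section \ref{ss:mv}, with $d=1$, $W_0=X$ and $W_1=\Delta_r+T_r$.

\begin{proof}[Proof of Theorem \ref{t:rate}]
We apply part 2) of Theorem \ref{t:mv} along any sequence $r\to0$. The moment conditions hold because $|\kappa|_{q+1,X_r}\le r|\kappa|_{q,X_r}$. Under (a), \eqref{e:Hlow} gives $H_r(u)\ge q_1\ln(1/u)$ for some $q_1>q$ and all small $r$ and $u$. This supplies $H_*$.

Now suppose $\ld\ge c\,\dd x/x$ on $(0,x_0)$, with any $c>0$. For $u\le z<x_0$, the function $\ell(x)=c\cf{z\le x<x_0}/x$ satisfies $\|\ell\|-u\|\ell'\|\ge c\ln(x_0/z)-2c$. We can take $z=u$ for $X$, and $z=\max(u,r)$ for $\Delta_r+T_r$. For $u<r$, the latter variable also has the Gaussian term
\[
\sigma(r)^2/u^2\ge\theta_rc\,r^2/(2u^2)\ge c\ln(r/u)-C.
\]
Hence, with $C$ depending only on $c$, $x_0$ and $\theta$,
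\begin{equation}\label{e:Hb}
H_r(u)\ge c\ln(1/u)-C\qquad\text{for all $u>0$ and all small $r$.}
\end{equation}
When $c>q$, this supplies $H_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Let $\mu$ and $\tilde\mu$ be the laws of $X$ and $\Delta_r+T_r$.

1) For small $r$ the law $\tilde\mu$ is absolutely continuous, so convergence forces $\mu$ to be so. Conversely, let $\mu$ be absolutely continuous. Fix a Schwartz function $\chi$ with $\int\chi=1$ and $\ft\chi$ supported in $[-1,1]$. Fix $\eta>0$ and put $b=\eta\,v(r)^{1/2}$, which tends to $0$ with $r$. Then $\|\mu-\mu*\chi_b\|\to0$. Since $\tilde\mu$ has a normal factor of variance $\sigma(r)^2$,
\[
\|\tilde\mu-\tilde\mu*\chi_b\|\le Cb/\sigma(r)=C\eta\,\theta_r^{-1/2}.
\]
By Taylor's formula of order two, each of $\Psi_{X_r}$ and $\Psi_{T_r}$ is $v(r)t^2/2$ times a characteristic function. So the transform of $\tilde\mu$ is $\ft\mu(t)\exp(t^2\ft\zeta(t))$, where $\|\zeta\|\le v(r)$. Expanding the exponential and using Bernstein's inequality,
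\[
\|(\tilde\mu-\mu)*\chi_b\|\le\sum_{k\ge1}\frac{v(r)^k}{k!}\|(\mu*\chi_b)^{(2k)}\|
\le\eta^{-2}e^{1/\eta^2}\|\mu*(\chi'')_b\| .
\]
The last norm tends to $0$, because $\mu$ has a density and $\int\chi''=0$. Let $r\to0$ and then $\eta\to0$.

2) Choose $m_1>m_*$ with $\rho(u)\ge m_1\ln\ln(1/u)$ for small $u$. Choose $\Lambda>1$ so that $\delta:=4m_1\Cin(2\pi/\Lambda)>1$. For large $k$, put
\[
b=2\pi\Lambda^{-k-1},\qquad a=m_1\ln\ln(1/b)=m_1\ln k+O(1).
\]
Then $v(u)\ge au^2$ for $u\le b$. Keeping the jumps nearest to $0$, and splitting an atom if necessary, we get a measure $K\le x^2\ld$ on $(-b,b)$ with $K((-u,u))=\min(v(u),ab^2)$. Write $\mu=\mu_1*\mu_2$, where $\mu_1$ has L\'evy measure $x^{-2}K$.

Let $t\in I_k=[\Lambda^k,\Lambda^{k+1}]$. Since $tb\le2\pi$, the function $(1-\cos tu)/u^2$ decreases on $(0,b]$. Also $K$ has mass $ab^2$, and $K((-u,u))\ge au^2$ for $u\le b$. Therefore
\[
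-\ln|\ft\mu_1(t)|\ge\int_0^b\frac{1-\cos tu}{u^2}\,2au\,\dd u\ge2a\Cin(2\pi/\Lambda),
\]
so $|\ft\mu_1|^2\le Ck^{-\delta}$ on $I_k$. On the other hand, put $h=1/(b\sqrt a)$, so that $h\le\Lambda^k$ for large $k$. For $|t|\le h$ we have $|\ft\mu_1(t)|^2\ge e^{-t^2ab^2}\ge1/e$.

The function $\phi=|\ft\mu_2|^2$ is nonnegative and positive definite, and we use Wiener's inequality for such functions. The triangle function $(1-|t|/h)_+$ has a nonnegative Fourier transform, so $\int\phi(t)(1-|t-t_0|/h)_+\dd t$ is largest at $t_0=0$. Hence, for every interval $J$ of length $h$,
\[
\int_J\phi\le2\int_{-h}^h\phi\le4eF(\Lambda^k),\qquad\text{where } F(z)=\int_0^z|\ft\mu|^2 .
\]
At most $1+2\pi\sqrt a$ such intervals cover $I_k$. Thus
\[
F(\Lambda^{k+1})\le\big(1+Ck^{-\delta}\sqrt{\ln k}\big)F(\Lambda^k).
\]
The product of these factors converges, so $\ft\mu\in L^2$.

3) Let $h_k=1/k!$, $a_k=m_*\ln k$, and
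\[
\ld=\sum_{k\ge2}a_k\sum_{j=1}^k\frac{2j+1}{j^2}\,\delta_{jh_{k+1}} .
\]
Call the $k$th term block $k$. Its variance is $a_k(h_k^2-h_{k+1}^2)$, so the blocks after it have total variance at least $a_kh_{k+1}^2$. If $jh_{k+1}<u\le(j+1)h_{k+1}$ with $1\le j\le k$, then
\[
v(u)\ge a_kh_{k+1}^2\Big(1+\sum_{i\le j}(2i+1)\Big)=a_k(j+1)^2h_{k+1}^2\ge a_ku^2 .
\]
For such $u$ we have $\ln\ln(1/u)\sim\ln k$, so the lower limit is at least $m_*$. Once singularity is proved, part 2) shows that it equals $m_*$.

Let $R_k$ be the compensated sum of the jumps in blocks $l\ge k$, so that $\Var R_k\le Ca_kh_k^2$. Put $t_k=2\pi/h_k$ and $Z_k=e^{\ii t_kX}$. The jumps in blocks $l<k$ are multiples of $h_k$, so $Z_k$ is a constant multiple of $e^{\ii t_kR_k}$. By a Riemann sum approximation,
\begin{align*}
-\ln|\E Z_k|&=a_k\sum_{j=1}^k\frac{2j+1}{j^2}\Big(1-\cos\frac{2\pi j}{k+1}\Big)+O(t_k^2\Var R_{k+1})\\
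&=2a_k\Cin(2\pi)+O(a_k/k).
\end{align*}
Hence $|\E Z_k|^2\sim1/k$, and $s_n:=\sum_{k=2}^n|\E Z_k|^2\to\infty$.

For $l>k$, the variable $Z_ke^{-\ii t_kR_l}$ is independent of $Z_l$. So
\[
|\mathrm{Cov}(Z_k,Z_l)|\le2\,\E|e^{\ii t_kR_l}-1|\le C\sqrt{\ln l}\;k!/l!\,.
\]
The covariance matrix of $(Z_k)$ thus has bounded absolute row sums, and is bounded on $\ell^2$. Let $S_n(x)=\sum_{k=2}^n\overline{\E Z_k}\,e^{\ii t_kx}$. Then $\E S_n(X)=s_n$ and $\Var S_n(X)\le Cs_n$. Also $S_n$ has period $1$ and $\int_0^1|S_n|^2=s_n$. By Chebyshev's inequality, the periodic set $A_n=\{|S_n|>s_n/2\}$ has $\mu(A_n)\to1$, while the Lebesgue measure of $A_n\cap[0,1]$ tends to $0$. Hence $\mu$ is singular.

If $\sigma(r)>0$, then $\tilde\mu$ is absolutely continuous and the distance is $1$. Finally, \eqref{e:ratio} gives $\beta_r\le C_q\rho(r)^{1-q/2}\to0$.
\end{proof}

\subsection{Multivariate case}\label{ss:mv}
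Let $W_0,W_1$ be $q$-matched, with laws $\mu_0,\mu_1$. For $0\le w\le1$, let $\mu_w$ be the i.d.\ law with exponent $(1-w)\Psi_0+w\Psi_1$. For a finite signed measure $\zeta$ whose derivatives of order $q$ are finite measures, put
\[
D\zeta=\frac1{q!}\int\E\big[\delta_{Bx}*(-\partial_x)^q\zeta\big]\,(\ld_1-\ld_0)(\dd x).
\]

\begin{lemma}\label{l:interp}
Let $g$ be a finite signed measure such that the derivatives of order $q$ of $g*\mu_w$ are finite measures, with norms bounded in $w$. Then $g*(\mu_1-\mu_0)=\int_0^1D(g*\mu_w)\,\dd w$. In particular,
\[
\|g*(\mu_1-\mu_0)\|\le\frac1{q!}\sup_w\int\|\partial_x^q(g*\mu_w)\|\,|\ld_1-\ld_0|(\dd x).
\]
\end{lemma}
\begin{proof}
By \eqref{e:taylor}, $\ft{D\zeta}=(\Psi_0-\Psi_1)\ft\zeta$. Also $\frac{\dd}{\dd w}\ft\mu_w=(\Psi_0-\Psi_1)\ft\mu_w$. So the two sides of the identity are finite measures with the same Fourier transform.
\end{proof}

Fix a Schwartz function $\psi$ such that $\ft\psi$ is radial, nonnegative, supported in $2\pi/3\le|t|\le4\pi/3$, and normalized by $\int_0^\infty\ft\psi(ut)\,\dd u/u=1$ for $t\ne0$. Comparing Fourier transforms gives Calder\'on's formula: for a finite signed measure $\zeta$,
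\begin{equation}\label{e:cald}
\partial^\alpha\zeta=\int_0^\infty\partial^\alpha(\psi_u*\zeta)\,\frac{\dd u}u
\quad\text{whenever}\quad\int_0^\infty\|\partial^\alpha(\psi_u*\zeta)\|\,\frac{\dd u}u<\infty .
\end{equation}

\begin{lemma}\label{l:kernel}
If $W$ is i.d.\ with law $\mu$, then $\|\psi_u*\mu\|\le C_d\,e^{-H_W(u)}$ for all $u>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:mv}]
1) The quantity $H_W(u)$ is concave in $(G_W,\ld_W)$. So Lemma \ref{l:kernel} gives $\|\psi_u*\mu_w\|\le C_de^{-H(u)}$ for all $w$. Each derivative $\partial_x$ costs at most a factor $5|x|/u$, by Bernstein's inequality. Applying the triangle inequality, or Lemma \ref{l:interp} with $g=\psi_u$, we get
\[
\|\psi_u*(\mu_1-\mu_0)\|\le C_d\min\{2,\ \eps(5/u)^q\}\,e^{-H(u)} .
\]
Now use \eqref{e:cald} with $\alpha=0$.

2) Let $\mu_{n,w}$ interpolate between the laws $\mu_0$ and $\mu_n$ of $W_0$ and $W_n$, and let $D_n$ be the corresponding operator. For $|\alpha|=q$,
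\[
\|\partial^\alpha(\psi_u*\mu_{n,w})\|\le C_d(5/u)^qe^{-H_*(u)},
\]
which is integrable against $\dd u/u$ on $(0,\infty)$. By \eqref{e:cald}, $\partial^\alpha\mu_{n,w}\in L^1$, with norm bounded in $n$ and $w$. Each $\mu_n$ has a density, because $\int_0^1\psi_u*\mu_n\,\dd u/u$ converges in $L^1$ and differs from $\mu_n$ by a finite measure whose transform has compact support.

The law $\mu_{n,w}$ is $q$-matched with $\mu_0$. By Lemma \ref{l:interp} and Bernstein's inequality,
\[
\|\partial^\alpha\psi_u*(\mu_{n,w}-\mu_0)\|\le\eps_n(5/u)^{2q}\|\psi\|,
\]
which tends to $0$ for each $u$. Dominated convergence in \eqref{e:cald} gives $\sup_w\|\partial^\alpha(\mu_{n,w}-\mu_0)\|\to0$. Lemma \ref{l:interp} with $g=\delta_0$ now yields $\|f_n-f_0-D_nf_0\|=o(\eps_n)$.

It remains to remove the shift $\delta_{Bx}$ from $D_nf_0$. Translation is continuous in $L^1$. So for each $\eta>0$ there is $A<\infty$ with $\|(\delta_{Bx}-\delta_0)*\partial_x^qf_0\|\le|x|^q(\eta+A|x|)$ for all $x$. Removing the shift therefore costs $o(\eps_n)$. What is left is $\frac1{q!}\int(-\partial_x)^qf_0\,(\ld_n-\ld_0)(\dd x)$, and by the multinomial theorem this is the sum in the statement.
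\end{proof}

The proof of Theorem \ref{t:free} uses no Fourier estimates. It splits the convolution square root of each law into a smooth part and a part of small mass.

\begin{lemma}\label{l:split}
Suppose \eqref{e:spread} holds with $G_W+\int yy'\,\dd\Pi=I$. Then the law with exponent $\Psi_W/2$ is a sum $g+h$ of nonnegative measures such that
\[
\|\partial_x^qg\|\le(16\pi q|x|)^q\quad\text{for all }x,\qquad\|h\|\le(Cq)^{q/2}\int|x|^q\ld_W(\dd x).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:free}]
Let $\beta$ be the integral in the theorem, and let $\alpha_i$ be the law with exponent $\Psi_i/2$. Let $S_i\ge S$ be the matrix $G_i+\int yy'\dd\Pi_i$ from \eqref{e:spread}, which is finite by \eqref{e:seg} below. Apply Lemma \ref{l:split} to $S_i^{-1/2}W_i$ and transform back. Since $|S_i^{-1/2}x|\le|S^{-1/2}x|$, we get $\alpha_i=g_i+h_i$ with
\[
\|\partial_x^qg_i\|\le(16\pi q|S^{-1/2}x|)^q,\qquad\|h_0\|+\|h_1\|\le(Cq)^{q/2}\beta .
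\]
Now $\mu_1-\mu_0=(\alpha_0+\alpha_1)*(\alpha_1-\alpha_0)$. The laws $\alpha_0,\alpha_1$ are $q$-matched, with L\'evy measures $\ld_0/2$ and $\ld_1/2$. By Lemma \ref{l:interp},
\[
\|g_i*(\alpha_1-\alpha_0)\|\le\frac{(16\pi q)^q}{2\,q!}\,\beta\le\tfrac12(16\pi e)^q\beta .
\]
Finally, $\|h_i*(\alpha_1-\alpha_0)\|\le2\|h_i\|$. Adding the four terms completes the proof.
\end{proof}

\section{Proofs of auxiliary results}\label{s:aux}
\subsection{Smoothing at one scale}
\begin{proof}[Proof of Lemma \ref{l:kernel}]
By scaling we may take $u=1$. Let $\mu'$ be the factor of $\mu$ made of the Gaussian part and the compensated jumps with $|x|<1$. Let $\Psi$ be its exponent, $V$ its covariance, and $\varrho$ the smallest eigenvalue of $V$. We first show that
\begin{equation}\label{e:small}
\|\psi*\mu'\|\le C_de^{-\varrho}.
\end{equation}
This is trivial if $\varrho\le1$, so assume $V\ge I$.

The function $(1-\cos z)/z^2$ decreases on $(0,2\pi]$ from the value $1/2$. On the support of $\ft\psi$ we have $1-\cos|t|\ge3/2$, and so
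\[
\re\Psi(t)\ge\frac{1-\cos|t|}{|t|^2}\,t'Vt\ge\frac32\,\frac{t'Vt}{|t|^2}\ge\varrho+\frac{t'Vt}{36}.
\]
The last step uses $t'Vt\ge\varrho|t|^2$ and $2|t|^2\le36$.

Let $\varphi$ be the density of the image of $\psi*\mu'$ under $V^{-1/2}$. It has the same norm as $\psi*\mu'$, and
\[
\ft\varphi(\tau)=\ft\psi(V^{-1/2}\tau)\exp\{-\Psi(V^{-1/2}\tau)\}.
\]
Since $V\ge I$, the derivatives of the first factor are bounded independently of $V$. The function $\Psi(V^{-1/2}\tau)$ is the exponent of a centered law with covariance $I$ and jumps of length at most $1$. Its partial derivatives of order two or more are therefore bounded by $1$, and its gradient by $C_d|\tau|$. Hence
\[
|\partial^\alpha\ft\varphi(\tau)|\le C_d(1+|\tau|)^de^{-\varrho-|\tau|^2/36},\qquad|\alpha|\le d .
\]
By Cauchy--Schwarz and Plancherel, $\|\varphi\|\le C_d\sum_{|\alpha|\le d}\|\partial^\alpha\ft\varphi\|_{L^2}$. This proves \eqref{e:small}, and with it the lemma for $d\ge2$.

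Let $d=1$ and let $\ell$ be as in \eqref{e:H}. Then $\mu$ has the factor $\mu'*e^{-\|\ell\|}\sum_{k\ge0}\ell^{*k}/k!$. If $g\in L^1$ and $\ft g$ vanishes on $(-2\pi/3,2\pi/3)$, then $\ell*g$ has the same property. Bohr's inequality gives $\|\ell*g\|\le\frac34\|\ell'*g\|\le\|\ell'\|\,\|g\|$. Iterating from $g=\psi*\mu'$, we get
\[
\|\psi*\mu\|\le e^{-\|\ell\|+\|\ell'\|}\,\|\psi*\mu'\| .
\]
Now use \eqref{e:small} and optimize over $\ell$.
\end{proof}

\subsection{The dimension-free decomposition}
We need a moment bound for random matrices that has no dimensional factor.

\begin{lemma}\label{l:matrix}
Let $k\ge2$ be even. Let $y_1,\dots,y_N$ be a Poisson process on $\{0<|y|\le k^{-1/2}\}$ with finite intensity $\Pi$, where $\int yy'\dd\Pi\le I$. Then $M=\sum y_iy_i'-\int yy'\dd\Pi$ satisfies
\[
\E\tr M^k\le(ek)^{k/2}\int|y|^{k+2}\Pi(\dd y).
\]
\end{lemma}
\begin{proof}
Put $L=(\E\tr M^k)^{1/k}<\infty$ and $J=\int|y|^{k+2}\dd\Pi$. Write $M^k=M\cdot M^{k-1}$ and apply Mecke's formula to get
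\[
L^k=\int\E\,y'\big[(M+yy')^{k-1}-M^{k-1}\big]y\;\Pi(\dd y).
\]
Let $z=(y'M^ky/|y|^2)^{1/k}$. By the spectral theorem and Jensen's inequality, $|y'M^jy|\le|y|^2z^j$ for $0\le j\le k$. Expand $(M+yy')^{k-1}$ into words. A word with $j$ letters $yy'$ contributes a product of $j+1$ numbers of the form $y'M^iy$, whose exponents add up to $k-1-j$. Its contribution is thus at most $|y|^{2j+2}z^{k-1-j}$ in absolute value. So the integrand is at most
\[
|y|^2\big[(z+|y|^2)^{k-1}-z^{k-1}\big]\le k|y|^4(z+|y|^2)^{k-2}.
\]
Consider the measure $\zeta=\pr\otimes|y|^2\Pi(\dd y)$. We have
\[
\int z^k\dd\zeta=\E\tr\Big(M^k\!\int yy'\dd\Pi\Big)\le L^k,\qquad
\int|y|^k\dd\zeta=J,\qquad\int|y|^{2k}\dd\zeta\le k^{-k/2}J .
\]
The inequalities of H\"older and Minkowski give
\[
L^k\le kJ^{2/k}\big(L+k^{-1/2}J^{1/k}\big)^{k-2}.
\]
If $L\le k^{1/2}J^{1/k}$, the lemma holds. Otherwise the last factor is at most $(1+1/k)^{k-2}L^{k-2}\le eL^{k-2}$, so $L^2\le ekJ^{2/k}$.
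\end{proof}

\begin{proof}[Proof of Lemma \ref{l:split}]
Projecting on the direction of $y$ gives $\E|x+Uy|^j\ge|y|^j\,\E|U-\frac12|^j$ for $j\ge2$. Hence
\begin{equation}\label{e:seg}
\int|y|^j\dd\Pi\le2^j(j+1)\int|x|^j\ld_W(\dd x).
\end{equation}
It therefore suffices to prove $\|h\|\le(Cq)^{q/2}\beta$ with $\beta=\int|y|^q\dd\Pi$. If $q^{q/2}\beta\ge1/4$, take $g=0$. Otherwise $\int_{|y|>q^{-1/2}}|y|^2\dd\Pi<1/4$. Choose $\eta>0$ with $\int_{|y|\le\eta}|y|^2\dd\Pi\le1/4$. Let $\Pi'$ be the restriction of $\Pi/4$ to $\eta<|y|\le q^{-1/2}$, which is a finite measure.

Let $V_1,\dots,V_q$ be independent of each other and of $U$, with density $2\sin^2\pi z$ on $(0,1)$. Put
\[
V=\frac U2+\frac{V_1+\dots+V_q}{2q}.
\]
Then $V$ takes values in $(0,1)$ and has density at most $2$. Hence $\ld_W/2\ge\int\pr\{x+Vy\in\cdot\}\,\dd\Pi'$. So a variable $W'$ with exponent $\Psi_W/2$ can be realized as a sum of three independent terms: an $N(0,G_W/2)$ vector, the sum $\sum_{i\le N}(x_i+V^{(i)}y_i)$, and a remainder. Here $(x_i,y_i)$ is a Poisson process with intensity $\Pi'$, and the $V^{(i)}$ are independent copies of $V$.

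Define
\[
A=\big[\tfrac12G_W^{1/2},\,y_1,\dots,y_N\big],\qquad Q=AA'=\tfrac14G_W+\sum y_iy_i' .
\]
Let $g$ and $h$ be the parts of the law of $W'$ that come from the event $\{Q\ge I/16\}$ and from its complement.

By the choice of $\Pi'$, we have $\E Q\ge I/8$. Let $k$ be the even number among $q-2$ and $q-1$. On the complement, the operator norm of $Q-\E Q$ exceeds $1/16$. Markov's inequality and Lemma \ref{l:matrix} give
\[
\|h\|\le16^k(ek)^{k/2}\int|y|^{k+2}\dd\Pi'\le(256eq)^{q/2}\beta ,
\]
because $k+2\ge q$ and $|y|\le1$.

To bound the derivatives of $g$, condition on the Poisson process and suppose $Q\ge I/16$. Let $\xi\in\R^{d+N}$ have independent coordinates, the first $d$ standard normal and the others distributed as $V_1$. Let $\nu$ be the law of $A\xi/(2q)$. The conditional law of $W'$ has the factor $\nu^{*q}$. Indeed, the variables $V_j^{(i)}$ supply its non-Gaussian part, and its Gaussian part has covariance $G_W/(16q)\le G_W/2$.

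The scores of the coordinates of $\xi$ are independent and centered, with variance $1$ or $4\pi^2$. By Cauchy--Schwarz, the density $f_\xi$ of $\xi$ satisfies $\|\partial_af_\xi\|\le2\pi|a|$ for every vector $a$. Given $x\in\R^d$, take $a=2qA'Q^{-1}x$. Then $Aa/(2q)=x$ and $|a|^2=4q^2x'Q^{-1}x\le64q^2|x|^2$. The measure $\partial_x\nu$ is the image of $\partial_af_\xi$ under $A/(2q)$, so $\|\partial_x\nu\|\le16\pi q|x|$. Placing one derivative on each of the $q$ factors, we get $\|\partial_x^q\nu^{*q}\|\le(16\pi q|x|)^q$. Averaging over the Poisson process gives the same bound for $g$.
\end{proof}

\end{document}
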